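\documentclass[pre,aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\xR}{x_{\rm R}}
\newcommand{\aR}{a_{\rm R}}
\newcommand{\sR}{s_{\rm R}}
\newcommand{\eR}{\varepsilon_{\rm R}}

\begin{document}

\title{The soliton edge of the Korteweg-de Vries dispersive shock
for finite, slowly decaying and random negative pulses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Korteweg-de Vries equation for non-positive initial profiles
which vanish for $x>0$, with no assumption of smoothness, shape or decay.
We prove that near the soliton edge of the dispersive shock the solution is
the sum of the ramp $x/6t$ and of an explicit ensemble of solitons. The
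constants in the error bound do not depend on the profile. A minimum
principle for the position of the edge follows. For wide finite pulses it
confirms the $t^{1/3}$ law of Whitham theory and determines when this law
fails. For a tail $-|x|^{-\alpha}$ with $\alpha<2$ the edge moves as
$t^{1/(\alpha+1)}$, and for a random profile as $t/\ln^2t$.
\end{abstract}

\maketitle

\section{Introduction}

A trough governed by the Korteweg-de Vries (KdV) equation
\begin{equation}\label{kdv}
u_t+6uu_x+u_{xxx}=0,\qquad u(x,0)=u_0(x)\le0,
\end{equation}
emits no free solitons. Its right side stretches into a rarefaction ramp
$u\approx x/6t$, while its left side breaks and turns into a dispersive
shock wave (DSW) \cite{gp}. The two structures meet at the soliton edge
$\xR(t)$, where the oscillations take the form of well separated pulses.

For a fixed, rapidly decaying profile, Ablowitz and Segur \cite{as} located
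the shock at $|x|\sim t^{1/3}(\ln t)^{2/3}$, and Deift, Venakides and Zhou
\cite{dvz} obtained the modulated cnoidal wave which fills it. In the small
dispersion limit, Claeys and Grava \cite{cg} resolved the edge into
individual solitons, for analytic single-well profiles and times close to
wave breaking. Isoard, Kamchatnov and Pavloff \cite{ikp} treated wide
single-well pulses of finite length at large times by Whitham's method.
They found
\begin{equation}\label{ikp}
\xR(t)\simeq-6\left(\frac{\mathcal A}{4}\right)^{2/3}t^{1/3},
\qquad \mathcal A=\int\sqrt{-u_0}\,dx,
\end{equation}
together with a similarity solution behind the edge. This approach is
reviewed in Ref.~\cite{kam}, and has been carried over to the modified KdV
equation \cite{bgk}.

Formula \eqref{ikp} rests on modulation theory, and it differs by a
logarithm from the scaling of Refs.~\cite{as,dvz}. It also has no meaning
when $\mathcal A=\infty$, which happens already for a tail
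$u_0\sim-x^{-2}$. The solution is known to exist whatever the behavior of
$u_0$ at $-\infty$ \cite{grr}. Its asymptotics, however, have been found
only for special long-range data, such as steps \cite{aelt} or
Wigner-von Neumann profiles \cite{ryb}.

Our aim is to describe the edge directly from Eq.~\eqref{kdv}, for arbitrary
non-positive profiles vanishing on $x>0$. The main result is the estimate
\eqref{main}, whose constants are absolute. It replaces Eq.~\eqref{ikp} by
\begin{equation}\label{law0}
\xR(t)\simeq-6t\,\inf_{E\ge0}
\left\{E+\left(\frac{\Phi(E)}{4t}\right)^{2/3}\right\},
\end{equation}
where $\Phi(E)$, defined in Eq.~\eqref{Phi}, measures the tunneling through
the barrier $-u_0$ at energy $E$. Equation \eqref{ikp} corresponds to $E=0$
and $\Phi=\mathcal A$. We prove in particular the following laws.
\begin{center}
\begin{tabular}{l@{\qquad}l}
\hline
initial profile & $-\xR(t)$ to leading order\\
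\hline
wide finite pulse &
$6t^{1/3}[(\mathcal A+\frac13\ln t)/4]^{2/3}$\\
$u_0\sim-\beta/x^2$ &
$6t^{1/3}[(1+\sqrt{1+4\beta})(\ln t)/24]^{2/3}$\\
$u_0\sim-\beta|x|^{-\alpha}$, $0<\alpha<2$ &
${\rm const}\cdot t^{1/(\alpha+1)}$, see Eq.~\eqref{tail}\\
random cells, empty with probability $q$ &
$6\pi^2t\,(\ln q/\ln t)^2$\\
\hline
\end{tabular}
\end{center}
The first line is uniform in the width and in the time, and it joins the
regimes of Refs.~\cite{ikp} and \cite{as,dvz}. We know of no earlier
derivation of the other three.

The proof uses the steepest descent method of Deift and Zhou \cite{dz} and
Hirota's multisoliton sum \cite{hir}, whose positivity was exploited by Lax
and Levermore \cite{ll}. The formation of solitons from a continuous
spectrum goes back to Khruslov \cite{khr}. Single solitons trapped on a ramp
were studied in Ref.~\cite{alc}, and exact solutions made of a ramp and a
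Fredholm determinant in Ref.~\cite{ccr}. The step specific to the present
work is to put the whole low-energy spectral measure into the approximate
solution. We then estimate this solution by positivity alone, so that the
measure needs no regularity.

Section~\ref{prelim} collects the tools. The main estimate is stated and
proved in Sec.~\ref{edge}, and the law \eqref{law0} is derived in
Sec.~\ref{motion}. Section~\ref{profiles} treats the profiles of the table,
and Sec.~\ref{concl} concludes.

\section{Spectral measure and soliton ensembles}\label{prelim}

\subsection{The initial profile}\label{data}

Throughout, $u_0\le0$ is locally integrable, vanishes for $x>0$, and is not
zero almost everywhere. Let $\varphi(x,E)$ solve
$-\varphi''-u_0\varphi=E\varphi$ with $\varphi(0)=1$, $\varphi'(0)=0$. The
Neumann problem on $x<0$ has a spectral measure $\sigma$ on $[0,\infty)$,
normalized by Parseval's identity
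$\int|\int w\varphi\,dx|^2d\sigma=\int|w|^2dx$. We write
\begin{equation}
\mathcal N(E)=\sigma([0,E]),\qquad
M(\lambda)=\int\frac{d\sigma(E)}{E-\lambda}=\frac{\psi(0)}{\psi'(0)},
\end{equation}
where $\psi$ is the solution at energy $\lambda$ which is square integrable
at $-\infty$.

We use the following result of Ref.~\cite{grr}. If non-positive profiles in
$C_0^\infty(-\infty,0)$ tend to $u_0$ in $L^1_{\rm loc}$, their Weyl
functions tend to $M$, and their KdV solutions tend, for $t>0$, to a smooth
solution $u$ which depends only on $u_0$. This is the solution we study.

Four elementary facts will be needed in the applications.

(i) The number $1/M(-a^2)$ is the minimum of
$\int_{-\infty}^0[w'^2+(a^2-u_0)w^2]dx$ under the condition $w(0)=1$. If
$w_0=\min_{[-x_0,0]}|w|$, this integral is at least
$(1-w_0)^2/x_0+w_0^2\int_{-x_0}^0|u_0|dx$. Hence, for any $x_0>0$,
\begin{equation}\label{d}
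M(-a^2)\le d\equiv x_0+\Big(\int_{-x_0}^0|u_0|\,dx\Big)^{-1}.
\end{equation}

(ii) Put $I(L,E)=\int_{-L}^0\varphi^2dx$. If $\varphi(\cdot,E)>0$ on
$[-L,0]$, then $\varphi(\cdot,E')\ge\varphi(\cdot,E)$ there for $E'\le E$, by
Sturm comparison. Parseval's identity for $w=\varphi(\cdot,E)1_{[-L,0]}$
gives
\begin{equation}\label{upper}
\mathcal N(E)\le1/I(L,E).
\end{equation}

(iii) If a normalized $w$ supported in $[-L,0]$ has spectral weight at least
$\theta$ in a set $\mathcal E$, the Cauchy-Schwarz inequality gives
\begin{equation}\label{lower}
\sigma(\mathcal E)\ge\theta\big/\sup_{E\in\mathcal E}I(L,E).
\end{equation}

(iv) Consider $\hbar^2\varphi''=V\varphi$ on a bounded interval, where $V$
tends uniformly to a piecewise continuous $V_0$ as $\hbar\to0$. Then
$|\varphi|+\hbar|\varphi'|$ grows at most by the WKB factor
$\exp\{\hbar^{-1}[\int\sqrt{\max(V_0,0)}\,dx+o(1)]\}$. If $V\ge0$, a solution
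which starts positive and non-decreasing grows by at least such a factor.
Both statements follow by cutting the interval into pieces on which $V$ is
almost constant.

\subsection{Ensembles of solitons}

Let $\rho$ be a finite positive measure with compact support in $k>0$. To
the finite sets $\{k_1,\dots,k_n\}$, $n\ge0$, we give Hirota's weights
\begin{equation}\label{weights}
\frac1{n!}\prod_{i<j}\left(\frac{k_i-k_j}{k_i+k_j}\right)^2
\prod_jd\rho(k_j).
\end{equation}
Let $Z_n$ be the total weight of the $n$-point sets, with $Z_0=1$. Put
$\tau=\sum Z_n\le e^{Z_1}$, and let $\av{\cdot}$ be the average for the
weights divided by $\tau$. We define
\begin{equation}\label{U}
X=\sum_jk_j,\qquad Y=\sum_j\frac1{k_j},\qquad
B(z)=\prod_j\frac{z-k_j}{z+k_j},\qquad U=8\Var X.
\end{equation}
A translation by $y$ multiplies $d\rho$ by $e^{-2ky}$. Thus
$U=2\partial_y^2\ln\tau|_{y=0}$ is the usual multisoliton field.

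By Cauchy's determinant formula, $\tau=\det(1+K)$, where $K\ge0$ has the
kernel $1/(k+k')$ in $L^2(d\mu)$, $d\mu=2k\,d\rho$. The ensemble is therefore
determinantal \cite{sos}, with kernel $\Pi=K(1+K)^{-1}$, $0\le\Pi\le1$. For a
function $F\ge0$ this gives
\begin{equation}\label{pos}
\av{\sum F(k_j)}=\tr F\Pi\le\int F\,d\rho,\qquad
\av{\prod[1+F(k_j)]}=\det(1+F\Pi)\le e^{\tr F\Pi}.
\end{equation}
Moreover $\Var X=\tr k^2\Pi-\tr k\Pi k\Pi\le\av{\sum k_j^2}$.

Suppose that $d\rho$ is multiplied by $e^{G(k)}$, where $G$ is real and
$\|G\|=\sup|G|\le1$. Mark the new quantities with a tilde. Then
\begin{equation}\label{tilt}
\tr F\tilde\Pi\le e^{2\|G\|}\tr F\Pi,\qquad
|\tilde U-U|\le C\|G\|\av{\sum k_j^2}.
\end{equation}
Indeed, along the path $e^{\theta G}d\rho$ the derivative of $\tr F\Pi$ is
$\tr FG\Pi-\tr F\Pi G\Pi$, which is at most $2\|G\|\tr F\Pi$. The derivative
of $\Var X$ is
\[
\tr k^2G\Pi-\tr k^2\Pi G\Pi-2\tr kG\Pi k\Pi+2\tr k\Pi k\Pi G\Pi,
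\]
and each of these traces is bounded in modulus by $\|G\|\tr k^2\Pi$.

We also need the Jost function of the ensemble and its derivative,
\begin{equation}\label{p}
p(z)=\av{B(z)},\qquad
p^\sharp(z)=zp-\partial_yp=zp(z)+2\Cov(B(z),X),\qquad
\mathbf p=\begin{pmatrix}p\\p^\sharp\end{pmatrix}.
\end{equation}
Bordering the Cauchy determinants with a row $z$ and a column $z'$ shows that
$S(z)=\av{B(z)B(z')}/(z+z')$ is Fredholm's solution of
\begin{equation}\label{S}
S(z)+\int\frac{S(k)\,d\mu}{k+z}=\frac1{z+z'}.
\end{equation}
This solution is unique, because $K\ge0$. We multiply by $z'$, let
$z'\to\infty$, and then differentiate in $y$. This yields
\begin{equation}\label{peq}
\mathbf p(z)+\int\frac{\mathbf p(k)\,d\mu}{k+z}
=\begin{pmatrix}1\\z-\int p\,d\mu\end{pmatrix}.
\end{equation}
Now insert $\det(\mathbf p(z'),\mathbf p(z))/(z^2-z'^2)$ in the left side of
Eq.~\eqref{S}. By Eq.~\eqref{peq} the result is a linear function of $z$
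divided by $z^2-z'^2$. It is regular at $z=z'$, so it is a multiple of
$1/(z+z')$. The inserted function is thus a multiple of $S$, and the limit
$z\to\infty$ fixes the factor. We obtain the differential Fay identity
\begin{equation}\label{fay}
\det(\mathbf p(z'),\mathbf p(z))=(z-z')\av{B(z)B(z')}.
\end{equation}
Finally, $B(z)=\exp[-2X/z+O(z^{-3})]$ at infinity, whence
\begin{equation}\label{pinf}
\begin{gathered}
p(z)p(-z)=1+\frac{U}{2z^2}+O(z^{-4}),\qquad
p^\sharp(z)p^\sharp(-z)\sim-z^2,\\
p(z)p^\sharp(-z)+p^\sharp(z)p(-z)=-\partial_y[p(z)p(-z)]=O(z^{-2}).
\end{gathered}
\end{equation}

\section{Solution near the soliton edge}\label{edge}

\subsection{The uniform estimate}

For $x<0$ and $t>0$ put
\begin{equation}\label{ab}
a=\sqrt{-x/6t},\qquad b=(6t)^{-1/3},\qquad
\varepsilon=a\left[M(-a^2)+b^{-2}\mathcal N(2a^2)\right].
\end{equation}
With each energy $E<a^2$ we associate a soliton, according to
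\begin{equation}\label{rho}
k=\sqrt{a^2-E},\qquad
d\rho(k)=\chi(k^2/b^2)\,\frac{a+k}{2k^2}\,e^{8tk^3}\,d\sigma(E).
\end{equation}
The cutoff $\chi$ equals $0$ below $2r$, equals $1$ above $3r$, and is linear
in between. From now on $U$ and $\av{\cdot}$ refer to this measure $\rho$.

\medskip\noindent{\bf Theorem.} {\it There are absolute constants $r\ge10$,
$c_0>0$ and $C$ with the following property. For every profile $u_0$ of
Sec.~\ref{data}, and at every point $(x,t)$ where
\begin{equation}\label{hyp}
\varepsilon+b/a+b\av{Y}<c_0,
\end{equation}
one has}
\begin{equation}\label{main}
\left|u(x,t)-\frac{x}{6t}-U\right|\le
C\left(b^2+b\sqrt U+\varepsilon\av{\sum k_j^2}\right).
\end{equation}

The proof occupies the rest of this section. The letters $c,C$ denote
positive absolute constants which do not depend on $r$ until $r$ is fixed in
Sec.~\ref{error}. The constants in $O_r$ may depend on $r$.

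It suffices to treat $u_0\in C_0^\infty(-\infty,0)$. Indeed, along the
approximation of Sec.~\ref{data} the spectral measures converge vaguely. The
measures $\rho$ then converge weakly, all the averages converge, and the upper
limit of $\varepsilon$ does not exceed its value for $u_0$. By scaling we may
also take $6t=1$, so that $b=1$. We write $s=a^2=-x$.

\subsection{The exact solution in the spectral plane}

We set $\lambda=s-\zeta$ and use the principal branches of
\[
z=\zeta^{1/2},\qquad \eta=(\zeta-s)^{1/2},\qquad D=(z+a)^{1/2},\qquad
g=\tfrac23z^3.
\]
Let $f$ be the solution of $f_{xx}+uf=\eta^2f$ which behaves as
$e^{-\eta x+4\eta^3t}$ for $x\to+\infty$. The initial right reflection
coefficient is
\[
R=(\eta M-1)/N,\qquad N=1+\eta M.
\]
Since ${\rm Re}\,\eta/(E+\eta^2)>0$ for ${\rm Re}\,\eta>0$, we have
${\rm Re}\,N\ge1$ and $|R|\le1$ there.

Put $\check f(\eta)=f(-\eta)$. The scattering relation says that
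$\check f+Rf$ is the left Jost solution, multiplied by the transmission
coefficient and by $e^{-4\eta^3t}$. This continues $\check f$ to
${\rm Re}\,\eta>0$, so $f$ is entire in $\eta$. Hence
$f_e=(\check f+f)/2$ and $f_o=(\check f-f)/2\eta$ are entire in $\zeta$. With
$h=f_o+Mf_e$ we have
\begin{equation}\label{alg}
f=Nf_e-\eta h,\qquad \check f+Rf=2\eta h/N.
\end{equation}

We split $M=\int d\sigma/(\zeta-k^2)$, where $k^2=s-E$, into $M_1+M_2$, with
the weights $\chi(k^2)$ and $1-\chi(k^2)$. Suppose that $|\zeta|\le3s$,
$|\arg\zeta|\le2\pi/3$, and that $\zeta$ is at distance at least $1$ from the
support of the measure concerned. Then
\begin{equation}\label{Mb}
|M|,\ |M_1|,\ |M_2|\le C\varepsilon/a.
\end{equation}
Indeed, the energies $E\le2s$ contribute at most $\mathcal N(2s)$, and for
$E>2s$ one has $|\zeta-k^2|\ge c(E+s)$.

We divide the plane into four regions:
\begin{itemize}
\item $\Omega_0$ is the disc $|\zeta|<r$;
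\item $\Omega_1$ is the set $r<|\zeta|<2s$, $|\arg\zeta|<\pi/6$;
\item $\Omega_2$ is the rest of the set $|\zeta|>r$, $|\arg\zeta|<2\pi/3$;
\item $\Omega_3$ is the set $|\zeta|>r$, $2\pi/3<|\arg\zeta|<\pi$.
\end{itemize}
Define a row vector $v$, equal to $v^{(j)}$ in $\Omega_j$, by
\begin{equation}\label{v}
\begin{aligned}
v^{(0)}&=(a^{-1/2}f_e,\ 2a^{1/2}f_o),&\qquad v^{(1)}&=(f_e/D,\ 2Dh),\\
v^{(2)}&=(f/D,\ 2Dh/N),& v^{(3)}&=(f/D,\ D\check f/\eta).
\end{aligned}
\end{equation}
In the part $|\zeta|<4r$ of $\Omega_1$ we replace $h$ by $f_o+M_1f_e$.

By Eq.~\eqref{alg}, the jumps between the outer regions are
\begin{equation}\label{jumps}
v^{(2)}=v^{(1)}\begin{pmatrix}N&0\\-\eta/2D^2&1/N\end{pmatrix},\qquad
v^{(2)}=v^{(3)}\begin{pmatrix}1&RD^2/\eta\\0&1\end{pmatrix}.
\end{equation}
Here $|\eta/D^2|^2=|z-a|/|z+a|$ is at most $1$, and it is at least $c$ on the
rays $|\arg\zeta|=2\pi/3$. The replacement of $h$ produces the extra factor
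\begin{equation}\label{extra}
\begin{pmatrix}1&2D^2M_2\\0&1\end{pmatrix},\qquad D^2M_2=O(\varepsilon),
\end{equation}
on the arc $|\zeta|=4r$ in $\Omega_1$, and on the two sides of $\Omega_1$ for
$|\zeta|<4r$.

Let $\sigma_1,\sigma_3$ be the Pauli matrices. Across the half-line
$\zeta<-r$, the functions $f$ and $\check f$ are exchanged, and the two
boundary values of $D$ have the product $|\eta|$. Therefore
\begin{equation}\label{cut}
v(\zeta+i0)=-i\,v(\zeta-i0)\,\sigma_1.
\end{equation}
Across the segment $[2r,s]$, the component $v_1$ is analytic, and so is
$v_2-2D^2M_1v_1$.

On the circle $|\zeta|=r$, with $\pm{\rm Im}\,\zeta>0$, we have $D^2=a+O_r(1)$
and $\eta=\pm ia+O_r(1)$. Together with Eq.~\eqref{Mb} this gives
\begin{equation}\label{circle}
v^{(j)}=v^{(0)}T_j\,[1+O_r(\varepsilon+1/a)],
\end{equation}
where
\[
T_1=1,\qquad T_2=\begin{pmatrix}1&0\\\mp i/2&1\end{pmatrix},\qquad
T_3=T_2\begin{pmatrix}1&\mp i\\0&1\end{pmatrix}.
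\]

At infinity $g=\frac23\eta^3+s\eta+o(1)$ and $R\to0$, while
${\rm Re}\,g\le0$ in $\Omega_3$. The high-energy behavior of the Jost
solutions thus gives $z^{1/2}v\,e^{-g\sigma_3}\to(1,1)$, uniformly in
direction. The function $fh/N$ is the diagonal Green function. Its standard
expansion for $\zeta\to+\infty$ reads
\begin{equation}\label{green}
z\,v_1v_2=1+\frac{u-x}{2\zeta}+O(\zeta^{-2}).
\end{equation}

\subsection{The approximate solution}

We first remove the diagonal part of the first jump in Eq.~\eqref{jumps}.
Take the part $|\zeta|\ge r/2$ of the positively oriented boundary of the
sector $|\zeta|<2s$, $|\arg\zeta|<\pi/6$, and let $\Gamma$ be its image in the
$z$ plane. Put
\begin{equation}
\Delta(z)=\frac1{2\pi i}\int_\Gamma\frac{2z\,\ln N(z')}{z'^2-z^2}\,dz'.
\end{equation}
This function is odd, is real for real $z$, and vanishes at infinity. Its
inner boundary value exceeds the outer one by $\ln N$.

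By Eq.~\eqref{Mb}, $\ln N$ is analytic and $O(\varepsilon)$ within a distance
$|\zeta'|/10$ of each point $\zeta'$ of the contour. For $|\zeta|\ge r$ we may
therefore deform $\Gamma$ so that $|z'^2-z^2|\ge c(|z'|^2+|z|^2)$ on it. This
gives
\begin{equation}\label{Delta}
|\Delta(z)|\le C\varepsilon\qquad(|\zeta|\ge r).
\end{equation}

Until the last step of the proof, we replace $d\rho$ by
$e^{-2\Delta(k)}d\rho$ in $\mathbf p$ and in all averages, and we denote the
corresponding field by $\tilde U$. By Eqs.~\eqref{tilt} and \eqref{hyp}, we
have $\av Y\le1/r$ if $c_0$ is small enough.

For $|\zeta|>r$ define the matrix
\begin{equation}\label{P}
P=z^{-1/2}\,\big(\mathbf p(z),\mathbf p(-z)\big)\,e^{(g-\Delta)\sigma_3}.
\end{equation}
By Eq.~\eqref{fay}, $\det P=-2$. The matrix $P$ has the jump \eqref{cut}, and
it is multiplied on the right by $N^{\sigma_3}$ on passing from $\Omega_1$ to
$\Omega_2$. By Eq.~\eqref{peq}, the singular part of $\mathbf p(-z)$ is
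$\int\mathbf p(k)\,d\mu/(z-k)$, where now
\[
d\mu=\chi\,k^{-1}D^2e^{2g-2\Delta}\big|_{z=k}\,d\sigma .
\]
Hence the second column of $P$, minus $2D^2M_1$ times the first, is analytic
across $[2r,s]$. This is exactly the property of $v$ noted above, and it is
the reason for the choice \eqref{rho}.

In the disc $\Omega_0$ we put $P=Q(\zeta)\mathsf A(\zeta)$, where
\begin{equation}
Q=\big(\mathbf p(z),\mathbf p(-z)\big)
\begin{pmatrix}1&1\\z&-z\end{pmatrix}^{-1},\qquad
\mathsf A=\sqrt\pi\begin{pmatrix}{\rm Bi}&2{\rm Ai}\\
{\rm Bi}'&2{\rm Ai}'\end{pmatrix}.
\end{equation}
The matrix $Q$ is analytic for $|\zeta|<2r$ and has determinant $1$. At the
origin it equals $Q_0=(\mathbf p(0),\mathbf p'(0))$. In the sector of
$\Omega_j$ the Airy functions satisfy
\begin{equation}\label{airy}
\mathsf A\,T_j=z^{-1/2}\begin{pmatrix}1&1\\z&-z\end{pmatrix}
[1+O(z^{-3})]\,e^{g\sigma_3}.
\end{equation}

The matrix $P$ is not bounded uniformly in $\rho$, but $\hat P=Q_0^{-1}P$ is.
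To see this, use Eq.~\eqref{fay} and its derivative in $z'$ at $z'=0$. Since
$B'(0)=-2YB(0)$, they give
\begin{equation}\label{key}
Q_0^{-1}\mathbf p(z)=
\begin{pmatrix}\av{B(0)B(z)(1+2zY)}\\ z\av{B(0)B(z)}\end{pmatrix},
\qquad |B(0)|=1.
\end{equation}
On the common boundaries of the regions $\Omega_j$ one has $|k\pm z|\ge ck$
for all $k\in[\sqrt{2r},a]$. As $k\ge1$ and $|z|\ge1$, it follows that
\[
|B(\pm z)|\,(1+2|z|Y)\le\prod_j(1+C|\zeta|/k_j).
\]
By Eq.~\eqref{pos}, the average of the right side is at most
$e^{C|\zeta|/r}$. Thus the outer matrix \eqref{P} satisfies, on these
boundaries,
\begin{equation}\label{Pb}
\|\hat Pe^{-g\sigma_3}\|+\|e^{g\sigma_3}\hat P^{-1}\|
\le C|\zeta|^{1/4}e^{C|\zeta|/r}.
\end{equation}
Since $|B(z)|\le1$ for ${\rm Re}\,z\ge0$, the first column of
$\hat Pe^{-g\sigma_3}$ obeys the same bound on the arc $|\zeta|=4r$.

\subsection{Estimate of the error}\label{error}

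The row vector $\mathbf e=v\hat P^{-1}$ has no jump across the real axis, and
it is locally bounded. At infinity it tends to $(1,0)Q_0=(p(0),p'(0))$, where
$|p(0)|\le1$ and $|p'(0)|\le2\av Y$. Its remaining jumps
$\mathbf e_+=\mathbf e_-J$ are of three kinds.
\begin{itemize}
\item The matrices \eqref{jumps} leave a single off-diagonal entry. After
conjugation it carries the factor $e^{-2g}$ between $\Omega_1$ and
$\Omega_2$, and the factor $e^{2g}$ between $\Omega_2$ and $\Omega_3$. By
Eq.~\eqref{Pb}, its contribution to $J-1$ is at most
$C|\zeta|^{1/2}\exp(C|\zeta|/r-c|\zeta|^{3/2})$.
\item The factor \eqref{extra} contributes $O_r(\varepsilon)$. Its conjugate
involves only the first column of $\hat P$.
\item On the circle $|\zeta|=r$, Eqs.~\eqref{circle}, \eqref{Delta},
\eqref{airy} and \eqref{Pb} give $J-1=O(1/r)+O_r(\varepsilon+1/a)$.
\end{itemize}

The contour consists of a fixed number of segments, rays and circular arcs.
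Its Cauchy operator $\mathcal C_-$ is therefore bounded in $L^2$ by an
absolute constant \cite{dav}. We now fix $r$ large, and then $c_0$ small, so
that $\|\mathcal C_-\|\,\|J-1\|_\infty\le1/2$. The $L^1$ and $L^2$ norms of
$J-1$ are then bounded by absolute constants. The equation
$\mathbf e_-=\mathbf e(\infty)+\mathcal C_-[\mathbf e_-(J-1)]$ gives
$\|\mathbf e_--\mathbf e(\infty)\|_2\le C$. Hence, for $\zeta\to+\infty$,
\[
\mathbf e=\mathbf e(\infty)+\mathbf e_1/\zeta+O(\zeta^{-2}),\qquad
|\mathbf e_1|\le C.
\]
In other words,
\[
v=\left[(1,0)+(\omega_1,\omega_2)/\zeta+O(\zeta^{-2})\right]P,\qquad
(\omega_1,\omega_2)=\mathbf e_1Q_0^{-1}.
\]
We insert this in Eq.~\eqref{green} and use Eq.~\eqref{pinf}. The factors
$e^{\pm(g-\Delta)}$ cancel, and we obtain
\begin{equation}
u-x=\tilde U+4\omega_1-2\omega_2^2.
\end{equation}

The second column of $Q_0^{-1}$ has the entries $-p'(0)$ and $p(0)$, so
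$|\omega_2|\le C$. The entries of the first column are
\[
(p^\sharp)'(0)=p(0)-4\Cov(YB(0),X),\qquad -p^\sharp(0)=-2\Cov(B(0),X).
\]
Since $Y^2\le2e^Y\le2\prod(1+2/k_j)$, Eq.~\eqref{pos} gives $\av{Y^2}\le C$.
By the Cauchy-Schwarz inequality, $|\omega_1|\le C(1+\tilde U^{1/2})$.

Finally, Eqs.~\eqref{tilt} and \eqref{Delta} give
$|\tilde U-U|\le C\varepsilon\av{\sum k_j^2}$, with the average taken for the
original measure $\rho$. This proves Eq.~\eqref{main}.

\section{Motion of the soliton edge}\label{motion}

We keep the units $b=1$ in the derivations and restore $b$ in the results.

The weight $Z_1=\int d\rho$ is continuous in $s$, vanishes for $s\le2r$, and
tends to infinity with $s$. Where the integrand in Eq.~\eqref{rho} is
positive, its logarithmic derivative in $s$ at fixed $E$ is at least
$2k-k^{-2}\ge1$. So there is a unique point $\xR(t)$ such that
\begin{equation}\label{defx}
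Z_1(\xR,t)=1,
\end{equation}
and $Z_1\le e^{-b(x-\xR)}$ to the right of it. Let $\aR$ and $\sR$ be the
values of $a$ and $s$ at this point.

We now show that $\xR$ is the soliton edge. Consider any family of profiles
and times for which
\begin{equation}\label{eR}
\eR\equiv\aR\left[d+b^{-2}\mathcal N(2\aR^2)\right]\to0,
\end{equation}
with $d$ from Eq.~\eqref{d}. For $x\ge\xR$ we have $\varepsilon\le\eR$. For
each fixed $k_0$, the mass of $\rho$ in $k\le k_0$ is at most
$\eR e^{4k_0^3/3}$, which tends to zero. Hence
$\av Y\le\int d\rho/k\to0$, and the theorem applies as soon as $a/b$ is large.
Since $U\le8\av{\sum k_j^2}\le8a^2Z_1$, it gives
\begin{equation}\label{ramp}
\left|u-\frac x{6t}\right|\le C\left(b^2+a^2e^{-b(x-\xR)}\right),\qquad
\xR\le x\le-C/b.
\end{equation}

At $x=\xR$ the measure $\rho$ has mass $1$, and this mass escapes to
$k/b\to\infty$. The empty set has probability $1/\tau\ge1/e$, so
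$\Var X\ge\tau^{-1}\av{X^2}\ge e^{-2}\int k^2d\rho$. The theorem then yields
\begin{equation}\label{hump}
u(\xR,t)-\frac{\xR}{6t}=U\,[1+o(1)],\qquad U\ge\int k^2d\rho\gg b^2.
\end{equation}
Thus the solution follows the ramp, with an error $O(t^{-2/3})$, down to
$\xR[1-o(1)]$, and it leaves the ramp at $\xR$.

To locate this point, define
\begin{equation}\label{Phi}
\Phi(E)=\max\left\{0,\ \tfrac12\ln\frac{b}{\mathcal N(E)}\right\},
\end{equation}
and let $s_*=\inf_E\{E+(3\Phi/2)^{2/3}\}$.

Fix $E$, and take $s=E+k^2$ with $k^2=(3\Phi(E)/2)^{2/3}+3r$. The energies up
to $E$ already give
\[
Z_1\ge\mathcal N(E)\,k^{-1}e^{4k^3/3}\ge\mathcal N(E)e^{2\Phi(E)}\ge1.
\]
Hence $\sR\le s_*+3r$.

Conversely, suppose that $s_*>\sR+1$. The definition of $s_*$ gives
$\mathcal N(E)\le\exp[-\frac43(s_*-E)^{3/2}]$ for $E<s_*$. For an integer
$0\le j<\sR+1$, the energies in $(j-1,j]$ therefore contribute to
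$Z_1(\xR,t)$ at most
\[
\aR\exp\left\{\tfrac43\left[(\sR+1-j)^{3/2}-(s_*-j)^{3/2}\right]\right\}
\le\aR\exp\left[-\tfrac43(s_*-\sR-1)^{3/2}\right].
\]
There are at most $\sR+2$ such terms, and their sum is at least $1$. Hence
$s_*-\sR\le C(\ln\sR)^{2/3}$.

We have proved, for every profile and every $t>0$, that
\begin{equation}\label{law}
\xR(t)=-6t\,\inf_{E\ge0}
\left\{E+\left(\frac{\Phi(E)}{4t}\right)^{2/3}\right\}
+O\!\left(b^{-1}\ln^{2/3}|b\,\xR|\right).
\end{equation}
The relative error tends to zero whenever $s_*\to\infty$, in particular under
condition \eqref{eR}.

\section{Particular initial profiles}\label{profiles}

\subsection{Pulses of finite length}

Let $u_0$ be supported in $[-x_0,0]$, and let $d$ be given by Eq.~\eqref{d}.
Let $\psi_0$ solve $\psi_0''=-u_0\psi_0$ with $\psi_0=1$ for $x\le-x_0$. We
put
\begin{equation}
W=\psi_0'(0),\qquad \mathcal A_t=\ln W+\tfrac13\ln t.
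\end{equation}
By convexity, $1\le\psi_0(0)\le Wd$. We consider any family of pulses and
times such that
\begin{equation}\label{regime}
t/d^3\to\infty,\qquad \mathcal A_td^3/t\to0,
\end{equation}
and we work in the range $\mathcal A_t/2\le4ta^3\le2\mathcal A_t$. There
$ta^3\to\infty$ and $ad\to0$.

Let $\psi$ be the solution at energy $E$ equal to $e^{-i\sqrt E(x+x_0)}$ for
$x\le-x_0$. Then $d\sigma=\sqrt E\,dE/(\pi|\psi'(0)|^2)$. The ratio
$w=\psi/\psi_0$ satisfies $(\psi_0^2w')'=-E\psi_0^2w$. Since $\psi_0$ is
non-decreasing, $|w'|\le\sqrt E+Ex_0\max|w|$. For $E\le2a^2$ this gives
$w=1+O(ad)$ and $w'=O(a)$, so that
\begin{equation}\label{dens}
d\sigma=\frac{\sqrt E\,dE}{\pi W^2}\,[1+O(ad)].
\end{equation}
In particular
$\varepsilon\le ad+C\mathcal A_t^{4/3}e^{-2\mathcal A_t}\to0$.

We compute $Z_n$ in the variables $\theta_j=12taE_j$. For bounded $\theta_j$,
\[
8tk_j^3=8ta^3-\theta_j+o(1),\qquad
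\frac{k_i-k_j}{k_i+k_j}\sim\frac{\theta_j-\theta_i}{48ta^3}.
\]
Dominated convergence applies, because on the support of $\rho$
\[
k^3\le a^3-aE,\qquad \frac{a^2}{k^2}\le1+\theta,\qquad
\frac{|k_i-k_j|}{k_i+k_j}\le\frac{2(E_i+E_j)}{a^2}.
\]
The limit is the Laguerre integral
\[
\frac1{n!}\int\prod_{i<j}(\theta_i-\theta_j)^2
\prod_j\theta_j^{1/2}e^{-\theta_j}d\theta_j
=\prod_{j=1}^n(j-1)!\,\Gamma(j+\tfrac12).
\]
For each fixed $n$ we thus have $Z_n/Z_{n-1}=e^{2\xi_n}[1+o(1)]$, where
\begin{equation}\label{xi}
\xi_n=4ta^3-\ln\frac Wa-\left(n-\tfrac14\right)\ln(48ta^3)
+\tfrac12\ln\frac{8\,(n-1)!\,\Gamma(n+\frac12)}{\pi}.
\end{equation}

Fix $n_0$, and consider the points where $\xi_{n_0}\le0$. The $Z_n$ are the
elementary symmetric functions of the eigenvalues of $K\ge0$. By Newton's
inequalities, $Z_n/Z_{n-1}$ decreases with $n$. Since
$\xi_{n_0+1}\to-\infty$, the sets with $n>n_0$ contribute $o(1)$ to every
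moment of $n$. For $n\le n_0$ we have $k_j/a\to1$ in probability, and
$b\le k_j\le a$. Hence $b\av Y\to0$, $\av{\sum k_j^2}=O(a^2)$ and
$U=8a^2[\Var n+o(1)]$.

Because $\xi_n-\xi_{n+1}\to\infty$, at most two consecutive values of $n$
carry weight in the limit. Therefore
$\Var n=\frac14\sum_{n\le n_0}\sech^2\xi_n+o(1)$, and the theorem gives
\begin{equation}\label{train}
u(x,t)=\frac x{6t}+2a^2\sum_{n=1}^{n_0}\sech^2\xi_n+o(a^2).
\end{equation}
This formula is uniform in $x$ and in the pulse, which enters only through
the number $W$. The edge lies at $\xi_1=o(1)$, so condition \eqref{eR} holds
and $4t\aR^3=\mathcal A_t+O(\ln\mathcal A_t)$.

Now take a wide pulse $u_0(x)=\bar u(x/x_0)$, where the shape $\bar u$ is
fixed and piecewise continuous, with any number of wells, and
$x_0\to\infty$. Fact (iv) and the convexity of $\psi_0$ give
$\ln W=\mathcal A[1+o(1)]$. Condition \eqref{regime} holds when
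$t/x_0^4\to\infty$. For all such times,
\begin{equation}\label{cross}
\xR=-6\left(\frac{\mathcal A+\frac13\ln t}{4}\right)^{2/3}t^{1/3}\,[1+o(1)].
\end{equation}
In this range, the Whitham law \eqref{ikp} is therefore asymptotically exact
if and only if $\ln t=o(\mathcal A)$.

For the square pulse of unit depth, $t/x_0\to\infty$ suffices. In that case
$W=\sinh x_0$, $M(-a^2)\le2$ and
$|\psi'(0)|^2=\sinh^2(x_0\sqrt{1-E})+E$. The error factor in
Eq.~\eqref{dens} becomes $e^{O(x_0E)}=e^{O(a^2\theta)}$, and the argument
above needs only $a\to0$.

As a consistency check, let $1\ll n\ll\mathcal A$ and neglect $\ln t$. By
Stirling's formula, $\xi_n$ vanishes at
\[
\left(\frac{x}{\xR}\right)^{3/2}\approx
1+\frac34(1-m)\left(1+\ln\frac{16}{1-m}\right),\qquad
1-m\equiv\frac{4n}{3\mathcal A}.
\]
The distance between neighboring solitons is approximately
$a^{-1}\ln[16/(1-m)]$. These are the expansions, for elliptic parameter
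$m\to1$, of the similarity solution of Ref.~\cite{ikp} and of its wavelength.

\subsection{Algebraic tails}

Let $u_0$ be fixed, with $|x|^\alpha u_0(x)\to-\beta$ as $x\to-\infty$, and
let $t\to\infty$. Constants may now depend on $u_0$.

Suppose first that $0<\alpha<2$ and $\beta>0$. We claim that, as $E\to0$,
\begin{equation}\label{gamow}
-\tfrac12\ln\mathcal N(E)\sim\mathcal BE^{-\gamma},\qquad
\gamma=\frac1\alpha-\frac12,\qquad
\mathcal B=\beta^{1/\alpha}\int_0^1\sqrt{y^{-\alpha}-1}\,dy.
\end{equation}
This is Gamow's tunneling exponent; see Ref.~\cite{yaf} for finer results on
smooth potentials.

To prove it, apply fact (iv) in the variable $E^{1/\alpha}|x|$, with
$\hbar=E^\gamma$. On the part $|x|<\delta E^{-1/\alpha}$, the function
$\varphi$ is positive and eventually increases with $|x|$. Comparison with
$\exp(C|x|^{1-\alpha/2})$ shows that this part adds only
$O(\delta^{1-\alpha/2})/\hbar$ to the exponent. Equation \eqref{upper}, with
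$L$ slightly smaller than $(\beta/E)^{1/\alpha}$, then gives the upper bound
on $\mathcal N$.

For the lower bound, take a wave packet $w\propto w_0(x/L)e^{i\sqrt Ex}$. Here
$w_0$ is smooth and supported in $[-1,-\frac12]$, and
$L=\Lambda E^{-1/\alpha}$. For large fixed $\Lambda$ and small $E$, we have
$\|w''+(u_0+E)w\|\le\frac12\delta E\|w\|$. So $w$ has spectral weight at least
$3/4$ in $[(1-\delta)E,(1+\delta)E]$. Equation \eqref{lower} and fact (iv),
followed by $\delta\to0$, complete the proof of Eq.~\eqref{gamow}.

The infimum in Eq.~\eqref{law} is now reached, asymptotically, at
$E_*=\aR^2(2-\alpha)/(2\alpha+2)$. We find
\begin{equation}\label{tail}
\xR(t)\sim-12(\alpha+1)
\left[\frac{\mathcal B}{4(3\alpha)^{3/2}(2-\alpha)^\gamma}\right]
^{\alpha/(\alpha+1)}t^{1/(\alpha+1)}.
\end{equation}
For a Coulomb tail this reads $\xR\sim-(8\sqrt3\,\pi\beta t)^{1/2}$. Condition
\eqref{eR} holds, since $\aR\to0$ and $\mathcal N(2\aR^2)$ decays faster than
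any power of $t$.

Suppose next that $\alpha=2$ and $\beta\ge0$; the value $\beta=0$ covers all
faster tails. Put $\nu=\sqrt{\beta+1/4}$. Comparison with Euler's equation
gives $\varphi(x,0)=|x|^{\nu+1/2+o(1)}$. Since $\varphi(x,0)$ does not
decrease with $|x|$, iteration of the equation for the ratio gives
\[
|\varphi(x,E)/\varphi(x,0)-1|\le\cosh(\sqrt E\,x)-1.
\]
We use Eq.~\eqref{upper} with $L=E^{-1/2}$, and Eq.~\eqref{lower} with the
same wave packet as before. They give $\mathcal N(E)=E^{\nu+1+o(1)}$. The
infimum in Eq.~\eqref{law} is asymptotically attained at $E=t^{-2/3}$, where
$\Phi\sim\frac16(2\nu+1)\ln t$. Hence
\begin{equation}\label{bessel}
\xR(t)\sim-6\left[\frac{1+\sqrt{1+4\beta}}{24}\,\ln t\right]^{2/3}t^{1/3},
\end{equation}
and $\eR\le t^{-1/3+o(1)}\to0$.

We can also identify the leading soliton. Let $|x-\xR|=O(1/\aR)$. The energies
in $[E_1,E_2]$ give $\rho$ a mass at most
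\[
ab^{-2}\mathcal N(E_2)\exp[8t(a^2-E_1)^{3/2}].
\]
Cover $[0,a^2]$ by intervals of length $\delta a^2$. For $\alpha<2$, the
function $E^\gamma(a^2-E)^{3/2}$ has a single maximum, near $E_*$. By
Eqs.~\eqref{gamow} and \eqref{tail}, the intervals away from $E_*$ then have
vanishing mass. For $\alpha=2$ the same holds with $E_*=0$, by
Eq.~\eqref{bessel}.

Thus $\rho$ concentrates at $k_*=(\aR^2-E_*)^{1/2}$, and by Eq.~\eqref{defx}
its mass is $e^{-2k_*(x-\xR)}[1+o(1)]$. The factors $(k_i-k_j)^2$ in
Eq.~\eqref{weights} make the sets with $n\ge2$ negligible. The theorem gives,
for $0<\alpha\le2$,
\begin{equation}\label{first}
u=-\aR^2+2k_*^2\sech^2[k_*(x-\xR)]+o(\aR^2),\qquad
2k_*^2=\frac{3\alpha}{\alpha+1}\,\aR^2.
\end{equation}
The amplitude of the leading soliton is $3\alpha/(\alpha+1)$ times the local
depth of the trough, instead of the factor $2$ found for finite pulses. For
$\alpha<1/2$ its crest stays below zero.

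\subsection{A random profile}

On each unit cell of the negative half-line, let $u_0$ equal $0$ with
probability $q\in(0,1)$ and $-1$ otherwise, independently. Almost surely, the
longest run of empty cells in $[-L,0]$ has length $[1+o(1)]\ln L/|\ln q|$
\cite{er}. Following Lifshitz's idea that rare empty regions govern the bottom
of the spectrum \cite{lif}, we show that almost surely
\begin{equation}\label{lif}
\ln|\ln\mathcal N(E)|\sim\pi|\ln q|/\sqrt E\qquad(E\to0).
\end{equation}

First let $\ln L=(1+\delta)\pi|\ln q|/\sqrt E$. Then $[-L,0]$ contains an
empty run whose lowest sine mode has energy at most $E/(1+\delta)$. By
Markov's inequality, this mode has spectral weight at least
$\delta/(1+\delta)$ in $[0,E]$. Since $|\varphi|\le e^{|x|}$ at these
energies, Eq.~\eqref{lower} gives $\mathcal N(E)\ge c\,\delta e^{-2L}$.

Next let $\ln L=(1-\delta)\pi|\ln q|/\sqrt E$, and cut $[-L,0]$ at the
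midpoints of the occupied cells. A piece made of an empty run of length
$\Lambda$ between two occupied half-cells has lowest Neumann eigenvalue at
least $\pi^2/(\Lambda+C)^2$. The piece next to the origin has a fixed positive
lowest eigenvalue. For small $E$, all these eigenvalues exceed $(1+\delta)E$.

It follows that $\varphi(\cdot,E)>0$ up to the last midpoint, and that at each
midpoint $-L'$
\[
-\varphi\varphi'=\int_{-L'}^0\left[\varphi'^2-(u_0+E)\varphi^2\right]dx
\ge\delta E\,I(L',E).
\]
On the next half-cell $\varphi$ is convex, so $I$ increases there by at least
$|\varphi\varphi'|/4$. Each occupied cell thus multiplies $I$ by at least
$1+\delta E/4$. There are about $(1-q)L$ such cells, and Eq.~\eqref{upper}
gives $\mathcal N(E)\le Ce^{-c\delta EL}$. Letting $\delta\to0$ in the two
bounds proves Eq.~\eqref{lif}.

Put $E_t=(\pi\ln q/\ln t)^2$. For $E\le(1-\delta)E_t$, the ratio $\Phi/t$
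exceeds a positive power of $t$. For $E=(1+\delta)E_t$, it is smaller than a
negative power. By Eq.~\eqref{law}, almost surely
\begin{equation}\label{random}
\xR(t)\sim-\frac{6\pi^2(\ln q)^2\,t}{(\ln t)^2}.
\end{equation}
Condition \eqref{eR} holds, because $\aR\to0$ and
$\mathcal N(2\aR^2)\le\exp(-\sqrt t)$ for large $t$. Hence Eqs.~\eqref{ramp}
and \eqref{hump} apply.

\section{Conclusion}\label{concl}

The estimate \eqref{main} describes the junction between the ramp and the DSW
in terms of the low-energy spectral measure of the initial profile, with
constants that do not depend on the profile. For finite pulses it proves the
edge law of Ref.~\cite{ikp}, shows that $\mathcal A$ must eventually be
replaced by $\mathcal A+\frac13\ln t$, and gives the positions of the leading
solitons. It also covers profiles with $\mathcal A=\infty$. For algebraic
tails the exponent of the edge takes every value between $1/3$ and $1$, and
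for a random profile the motion is ballistic up to a factor $\ln^2t$.

The result has two limitations. The profile must vanish on a right half-line.
Moreover, the condition on $\av Y$ in Eq.~\eqref{hyp} restricts the theorem to
the front of the shock, so the bulk of the cnoidal wave and the
small-amplitude edge are not covered.

\begin{thebibliography}{99}

\bibitem{gp} A. V. Gurevich and L. P. Pitaevskii, Sov. Phys. JETP {\bf 38},
291 (1974).

\bibitem{as} M. J. Ablowitz and H. Segur, Stud. Appl. Math. {\bf 57}, 13
(1977).

\bibitem{dvz} P. Deift, S. Venakides and X. Zhou, Commun. Pure Appl. Math.
{\bf 47}, 199 (1994).

\bibitem{cg} T. Claeys and T. Grava, SIAM J. Math. Anal. {\bf 42}, 2132
(2010); arXiv:0911.5686.

\bibitem{ikp} M. Isoard, A. M. Kamchatnov and N. Pavloff, Phys. Rev. E
{\bf 99}, 012210 (2019); arXiv:1810.07952.

\bibitem{kam} A. M. Kamchatnov, Phys. Usp. {\bf 64}, 48 (2021);
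arXiv:2104.14835.

\bibitem{bgk} L. F. Calazans de Brito, A. Gammal and A. M. Kamchatnov,
arXiv:2601.05938.

\bibitem{grr} S. Grudsky, C. Remling and A. Rybkin, J. Math. Phys. {\bf 56},
091505 (2015); arXiv:1412.2184.

\bibitem{aelt} K. Andreiev, I. Egorova, T. L. Lange and G. Teschl,
J. Differential Equations {\bf 261}, 5371 (2016); arXiv:1602.02427.

\bibitem{ryb} A. Rybkin, arXiv:2502.18677.

\bibitem{dz} P. Deift and X. Zhou, Ann. of Math. {\bf 137}, 295 (1993).

\bibitem{hir} R. Hirota, Phys. Rev. Lett. {\bf 27}, 1192 (1971).

\bibitem{ll} P. D. Lax and C. D. Levermore, Commun. Pure Appl. Math.
{\bf 36}, 253 (1983).

\bibitem{khr} E. Ya. Khruslov, Mat. Sb. {\bf 99}, 261 (1976).

\bibitem{alc} M. J. Ablowitz, X.-D. Luo and J. T. Cole, J. Math. Phys.
{\bf 59}, 091406 (2018).

\bibitem{ccr} M. Cafasso, T. Claeys and G. Ruzza, Commun. Math. Phys.
{\bf 386}, 1107 (2021).

\bibitem{sos} A. Soshnikov, Russian Math. Surveys {\bf 55}, 923 (2000).

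\bibitem{dav} G. David, Ann. Sci. \'Ec. Norm. Sup\'er. {\bf 17}, 157 (1984).

\bibitem{yaf} D. R. Yafaev, Commun. Math. Phys. {\bf 85}, 177 (1982).

\bibitem{er} P. Erd\H{o}s and A. R\'enyi, J. Anal. Math. {\bf 23}, 103 (1970).

\bibitem{lif} I. M. Lifshitz, Adv. Phys. {\bf 13}, 483 (1964).

\end{thebibliography}

\end{document}
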